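\documentclass[aps,prx,onecolumn,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title{Quantum Calibration using a Model-Free Real-Time Estimator with Optimal Removal of Measurement Backaction for Non-Markovian Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gate that is calibrated under continuous weak measurement is disturbed by the probe, whereas the fidelity of interest is that of the undisturbed gate. The existing real-time scheme removes the disturbance to first order in the measurement strength, and it must be given the qubit Hamiltonian and the noise parameters. We remove it to all orders, with no such model and no additional operation during the gate. Each run is multiplied by an explicit weight computed in real time from its own measurement record. For analytic pulses, an unknown non-Markovian environment of any dimension, and any fixed probe strength and nonzero efficiency, the measurement-free fidelity is obtained to precision $\epsilon$ from $\epsilon^{-2}\exp[O(\ln(1/\epsilon)/\ln\ln(1/\epsilon))]=\epsilon^{-2-o(1)}$ runs. We prove a lower bound of the same form, so the overhead is unavoidable and is optimal up to the constant in its exponent. With this estimator, a pulse whose fidelity is within $\epsilon$ of a nondegenerate global optimum is found in $\epsilon^{-1-o(1)}$ runs. This exponent is optimal when each run applies the gate once. All results are analytical.
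\end{abstract}

\maketitle

\section{Introduction}

High-fidelity gates require repeated calibration, in which the fidelity of a control pulse is estimated and the pulse parameters are adjusted. The task is hardest when the environment has memory. A few decay rates then no longer describe the noise, and a faithful model may be more difficult to obtain than the calibration itself.

Continuous weak measurement follows the qubit while the pulse is being applied. Qian \emph{et al.}~\cite{Qian} based a calibration scheme on it. Their real-time optimal state estimator (ROSE) tracks the monitored qubit, and a second ``pure state estimator'' (PSE) subtracts the backaction to first order in the measurement strength $M$. Bayesian optimization (see also Ref.~\cite{Sauvage}) then tunes a DRAG pulse~\cite{Motzoi}. Their simulations give tracking errors below $2\%$ and a fidelity error of about $0.02\%$. Both estimators, however, must be given all parameters of the qubit and the bath, and the reported error grows when these are wrong. The first-order subtraction also leaves a bias that more data cannot reduce.

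Later work has strengthened inference from continuous records. Siva \emph{et al.}~\cite{Siva} reconstructed time-dependent Hamiltonians experimentally. Jim\'enez-Rodr\'iguez \emph{et al.}~\cite{Jimenez} proved error and sample bounds for this task, for known Pauli structure and with the probe as the only source of decoherence. Parametric master equations can be fitted to ensembles of records~\cite{Guilmin,Kobayashi}, and Andr\'e \emph{et al.}~\cite{Andre} treated linear non-Markovian systems using reaction coordinates. Each of these methods works within a specified family of dynamical models.

Backaction can also be countered directly. Feedback undoes the phase kicks of a dispersive probe~\cite{Kockum,deLange}. Probabilistic error cancellation inverts a known noise by inserting random operations and attaching signed weights to the runs~\cite{Temme,Sun}. Closest to our approach, Donvil \emph{et al.}~\cite{Donvil} compute such weights from the jump record of an additional engineered reservoir, and Shtanko \emph{et al.}~\cite{Shtanko} compute them from error-correction syndromes. We borrow the idea of signed weights from this literature. We ask whether the diffusive record of the probe alone is enough to cancel that probe's backaction when the dynamics is unknown. To our knowledge, neither the possibility nor the cost of doing so has been established.

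\begin{center}\textbf{Summary of results}\end{center}

We construct a function $w$ of the record such that $w$-weighted averages over monitored runs approximate the unmonitored evolution to any precision (Theorem~\ref{th:weight}). The same function works for every pulse and environment obeying a given analyticity bound. Writing $\ell=\ln(1/\epsilon)$, we show that the number of runs necessary and sufficient to estimate the measurement-free gate fidelity to precision $\epsilon$ is
\begin{equation}\label{eq:main}
N=\epsilon^{-2}\exp\!\big[\Theta(\ell/\ln\ell)\big]
\end{equation}
(Theorems~\ref{th:upper} and~\ref{th:lower}). We then obtain a calibration protocol with guaranteed global convergence (Theorem~\ref{th:cal}).

Section~\ref{sec:sys} states the model. Section~\ref{sec:est} constructs the estimator, and Section~\ref{sec:gate} applies it to gate design. Section~\ref{sec:disc} gives the lower bound, extensions and comparisons, and Section~\ref{sec:conc} concludes. The four theorems are proved in the appendices.

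\section{System Description}\label{sec:sys}

Let $\rho(t)$ be the joint state of the qubit and an environment of arbitrary finite dimension, and let $Z=\sigma_z\otimes I$. The gate lasts a time $\tau$. Throughout the gate, $Z$ is monitored with known strength $M>0$ and efficiency $0<\eta\le1$:
\begin{align}
d\rho&=\cL(t)\rho\,dt+M\cD[Z]\rho\,dt+\sqrt{\eta M}\,\big(Z\rho+\rho Z-2\tr(Z\rho)\rho\big)\,dW,\label{eq:sme}\\
dY&=a\tr(Z\rho)\,dt+dW,\qquad a=2\sqrt{\eta M}.
\end{align}
Here $\cD[Z]\rho=Z\rho Z-\rho$, $W$ is a Wiener process, and $Y$ is the record, with $Y(0)=0$. The trace-preserving generator $\cL(t)$ contains the qubit energy, the pulse as it actually reaches the qubit, the environment and their coupling. It is \emph{unknown}. Since the environment is included in $\rho$, the qubit dynamics can be strongly non-Markovian.

Superoperator norms are those induced by the trace norm. We call a model admissible if it satisfies two conditions, with given constants $\Lambda$ and $r>0$.
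\begin{enumerate}
\item[(i)] Equation~\eqref{eq:sme} keeps the state positive. This is automatic when $\cL(t)$ has Lindblad form.
\item[(ii)] $\cL(t)$ extends analytically to all complex $t$ within distance $r$ of $[0,\tau]$, and $\|\cL(t)\|\le\Lambda$ there.
\end{enumerate}
Up to the normalization of $M$ and $Y$, the model of Ref.~\cite{Qian} is a special case. Its Gaussian DRAG pulses and its Lorentz--Drude rates $\Delta(t)\pm\gamma(t)$ are entire functions of $t$, and (i) is the condition for its trajectories to be physical. Constants and $o(1)$ terms below may depend on $\Lambda,r,M,\eta,\tau$, but not on the dimension of the environment.

Runs are independent, and each starts with the environment in the same unknown state $\rho_E$. Let $\Phi_0$ be the propagator of $\cL(t)$ alone over $[0,\tau]$. For a target gate $U$, we want the measurement-free fidelity
\begin{equation}\label{eq:F}
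F=\frac16\sum_{j=\pm x,\pm y,\pm z}\tr\big[(U\rho_jU^\dagger\otimes I)\,\Phi_0(\rho_j\otimes\rho_E)\big],
\end{equation}
where the $\rho_j$ are the Pauli eigenstates. We trust their preparation and the rotation to the readout basis after the gate. The readout may be projective, or it may use only a further stretch of the weak record, during which (i) and (ii) are also assumed.

\section{Model-Free Real-time Estimator}\label{sec:est}

Define $\cS X=(ZX+XZ)/2$, and let $\cU(t',t)$ be the propagator of $\cL_M=\cL+M\cD[Z]$. It is known that the correlations of the record at times $t_1<\dots<t_m$ are governed by~\cite{Barchielli,Tilloy,Atalaya}
\begin{equation}\label{eq:C}
C_m(t_1,\dots,t_m)=\cU(\tau,t_m)\,\cS\,\cU(t_m,t_{m-1})\cdots\cS\,\cU(t_1,0).
\end{equation}
Because $Z^2=I$, the backaction is built from the same superoperator:
\begin{equation}\label{eq:key}
\cD[Z]=2(\cS^2-1).
\end{equation}
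The $k$th-order correction for backaction is therefore an integral of $C_{2k}$ with its times coinciding in pairs. These values cannot be read off the record, since white detector noise diverges at equal times. We reach them by polynomial extrapolation in the total separation of the pairs.

Divide $[0,\tau]$ into $J$ windows of length $h=\tau/J$. For $2k$ ordered times in one window, set
\begin{equation}
s=\frac1h\sum_{i=1}^k(t_{2i}-t_{2i-1})\in[0,1].
\end{equation}
For $k\ge1$ and $n\ge0$, define the Jacobi polynomials and iterated It\^o integrals
\begin{align}
f_{k,n}(s)&=\binom{n+2k-1}{n}\,{}_2F_1(-n,\,n+2k;\,k;\,s),\\
w^{(j)}_{k,n}&=\frac{(2k)!}{k!}\Big(\frac{-1}{2\eta h}\Big)^{k}\int_{t_1<\dots<t_{2k}\ \text{in window }j}f_{k,n}(s)\,dY(t_1)\cdots dY(t_{2k}),\label{eq:wkn}
\end{align}
and put $w^{(j)}_{0,n}=\delta_{n0}$. The weight of order $K\ge1$ and degree $D\ge0$ is
\begin{equation}\label{eq:w}
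w=e^{2M\tau}\sum_{|\bk|\le K}\ \sum_{|\bn|\le D}\ \prod_{j=1}^Jw^{(j)}_{k_j,n_j},
\end{equation}
where $|\bk|=k_1+\dots+k_J$ and similarly for $\bn$. The generator $\cL$ does not appear in this expression.

The weight can be computed as the record arrives. In each window one integrates
\begin{equation}\label{eq:filter}
dX_{m,n}=X_{m-1,n}\,dY+\mathbf 1_{\{m\text{ odd}\}}\,\frac nh\,X_{m,n-1}\,dt,\qquad 1\le m\le2K,\quad0\le n\le D,
\end{equation}
from zero initial values, with $X_{0,n}=\delta_{n0}$. The drift term expresses that $s$ grows at rate $1/h$ while a pair is open. At the end of the window, $X_{2k,n}$ is the iterated integral of $s^n$, so each $w^{(j)}_{k,n}$ is a fixed linear combination of the $X$'s. One then updates a running product of the polynomials $\sum_{k,n}w^{(j)}_{k,n}x^ky^n$, truncated at degrees $K$ and $D$. The sum of its final coefficients, times $e^{2M\tau}$, is $w$.

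\begin{theorem}\label{th:weight}
For every admissible model, every initial state and every $R$ with $2\le R\le r/h$,
\begin{equation}\label{eq:bias}
\big\|\E[w\,\rho(\tau)]-\Phi_0\rho(0)\big\|_1\le A\left[\Big(\frac{\sqrt2}{R}\Big)^{D}+\frac{(2M\tau)^{K+1}}{(K+1)!}\right],
\end{equation}
where $A=\exp[(\Lambda+2M)(2R+1)\tau+6M\tau]$. Moreover,
\begin{equation}\label{eq:var}
\E[w^2]\le e^{4M\tau+\sqrt{32K\eta M\tau}}\sum_{m=0}^K\eta^{-2m}\binom{m+J/2-1}{m}\binom{D+2m}{2m}.
\end{equation}
\end{theorem}

Equation~\eqref{eq:bias} concerns the joint state, so it also removes the disturbance that enters the environment and later returns to the qubit. To estimate a term of Eq.~\eqref{eq:F}, we multiply the readout of each run by $w$ and take a median of means. With suitably many windows, the bias decreases factorially in $K=D$ while the second moment grows only exponentially. This gives the following cost.

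\begin{theorem}\label{th:upper}
Let $\ell=\ln(1/\epsilon)$ and $\delta\le1/3$. For every admissible model, $F$ is estimated within $\epsilon$, with probability at least $1-\delta$, from
\begin{equation}\label{eq:upper}
N\le\frac{\ln(1/\delta)}{\epsilon^{2}}\Big(\frac{27}{4\eta^2}\Big)^{(1+o(1))\,\ell/\ln\ell}
\end{equation}
runs, as $\epsilon\to0$. This holds for projective readout and for readout from the weak record alone.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:est}. Neither requires $M\tau$ to be small.

\section{Gate Design based on the Weighted Estimator}\label{sec:gate}

Let the pulse depend on a fixed number $d$ of parameters, rescaled so that $\theta\in[-1,1]^d$. We assume that $\cL(t;\theta)$ is admissible for real $\theta$. We also assume that it is analytic in $\theta$, with norm at most $\Lambda$, on a product of Bernstein ellipses with a given parameter $\varrho>1$. This holds for the DRAG coefficient and phase parameter optimized in Ref.~\cite{Qian}. The dependence on $\theta$ is otherwise unknown.

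The protocol has three steps. First, estimate $F(\theta)$ by Theorem~\ref{th:upper} on the grid whose coordinates are $\cos(\pi i/p)$, $0\le i\le p$. Second, interpolate the estimates by a polynomial $\hat F$ of degree $p$ in each variable. Third, return a maximizer $\hat\theta$ of $\hat F$ on the cube, which takes no further runs. Chebyshev interpolation is standard~\cite{Trefethen}. We use it in place of a Gaussian process because it controls the gradient of the error without a prior.

\begin{theorem}\label{th:cal}
Let $F^*=\max_\theta F(\theta)$, and let $\Theta^*$ be the set of maximizers. With $p=O(\ell)$, the protocol achieves $F(\hat\theta)\ge F^*-\epsilon$ with probability at least $1-\delta$ using $\epsilon^{-2-o(1)}\ln(1/\delta)$ runs. If
\begin{equation}\label{eq:growth}
F^*-F(\theta)\ge\frac\mu2\operatorname{dist}(\theta,\Theta^*)^2\quad\text{on }[-1,1]^d
\end{equation}
for a fixed $\mu>0$, then $\epsilon^{-1-o(1)}\ln(1/\delta)$ runs suffice. Conversely, there is a family of $\pi$ pulses satisfying Eq.~\eqref{eq:growth} for which every adaptive protocol that applies the gate once per run needs $\Omega(1/\epsilon)$ runs to succeed with probability $2/3$.
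\end{theorem}

The proof is in Appendix~\ref{app:cal}. Condition~\eqref{eq:growth} holds whenever the global maxima are interior and nondegenerate, and it allows other local maxima. The converse applies in particular to Bayesian optimization with any acquisition function.

\section{Optimality and discussion}\label{sec:disc}

\textit{1). The cost of backaction}: The overhead in Eq.~\eqref{eq:upper} grows more slowly than any power of $1/\epsilon$, but faster than any power of $\ell$. No processing of the data avoids it.

\begin{theorem}\label{th:lower}
Let $\Lambda\ge4M$ and $U=\sigma_x$. Consider any procedure that, in each run, prepares a qubit state, observes $Y$ on $[0,\tau]$, and measures the qubit at time $\tau$. States and measurements may be arbitrary and chosen adaptively. Suppose that it estimates $F$ within $\epsilon$ with probability at least $2/3$ for every admissible model. Then, for some $c>0$ and all small $\epsilon$, it uses $N\ge\epsilon^{-2}\exp(c\,\ell/\ln\ell)$ runs.
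\end{theorem}

Appendix~\ref{app:low} proves this with time-independent Lindblad generators, on an environment whose size grows with $1/\epsilon$. Together with Theorem~\ref{th:upper}, it establishes Eq.~\eqref{eq:main}. In particular, no single-run estimator is exactly unbiased with uniformly bounded variance over admissible models.

\textit{2). Comparison with the first-order correction}: Take an idle qubit prepared in $|+\rangle$. Its mean coherence under monitoring is $x(M)=e^{-2M\tau}$. Even with a perfect model and an exact derivative, the subtraction on which PSE is based gives
\begin{equation}
x-M\partial_Mx=(1+2M\tau)e^{-2M\tau}=1-2(M\tau)^2+O(M^3\tau^3).
\end{equation}
In this example our weight restores the coherence exactly. It multiplies the populations by $e^{2M\tau}\sum_{m\le K}(-2M\tau)^m/m!$, which tends to one factorially in $K$. The simplest weight, with $J=K=1$ and $D=0$, is $w=e^{2M\tau}[1-(Y(\tau)^2-\tau)/(2\eta\tau)]$.

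\textit{3). Incorrect parameters}: The weight uses neither the qubit frequency nor the bath correlation time, so the two mismatch errors studied in Ref.~\cite{Qian} do not arise. Suppose that the signal amplitude $a$ is correct, but the true measurement strength is $M'$ rather than $M$. The experiment is then identical to one with strength $M$ and generator $\cL+(M'-M)\cD[Z]$, and the estimator recovers the propagator of that generator. For Lindblad $\cL$, the Dyson series bounds its distance from $\Phi_0$ by $e^{2|M'-M|\tau}-1$. The same equivalence shows that any method must be told $M$.

\textit{4). Bosonic baths without the Born approximation}: Let $\cL$ be a Lindblad generator on the qubit satisfying (ii). Add a coupling $\sigma_x\otimes B(t)$ to an initially uncorrelated bosonic bath in a stationary, zero-mean Gaussian state. Suppose that $\langle B(t)B(0)\rangle$ extends analytically from $[0,\tau]$ to all points within distance $2r$, with modulus at most $c_B$. Examples are thermal Ohmic baths with a hard or Gaussian cutoff, and correlation functions that are finite sums of damped exponentials. With projective readout, $\epsilon^{-2}\exp[O(\ell/\ln\ell)]$ runs still suffice (Appendix~\ref{app:ext}).

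\textit{5). Several qubits}: If a fixed number $Q$ of qubits are monitored, the same construction applies with both increments of each pair taken from the same record. Theorem~\ref{th:upper} then holds for any final Pauli observable, with $27Q/4\eta^2$ in place of $27/4\eta^2$ (Appendix~\ref{app:ext}). This covers two-qubit gates with unknown crosstalk.

\textit{6). Comparison with other protocols}: Table~\ref{tab} lists what each method requires. Our results concern the setting of Ref.~\cite{Qian}, in which the probe acts during the gate. If it can be switched off, or if ideal operations can be inserted into the pulse, $O(\epsilon^{-2})$ runs suffice. Coherent repetition of an unmonitored gate finds rotation errors faster still~\cite{Kimmel}.

Our constants are not optimized, and they are large when $\cL(t)$ oscillates many times during the gate. We therefore do not claim to need fewer than the 200 trajectories used in Ref.~\cite{Qian} with a known model. As in that work, the detector is idealized to have unlimited bandwidth.

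\begin{table}[h]
\caption{Methods for obtaining measurement-free dynamics from a monitored system.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Method & Knowledge of $\cL$ & Extra action in the gate & Outcome\\ \hline
ROSE and PSE~\cite{Qian} & all parameters & none & first order in $M$\\
Hamiltonian learning~\cite{Jimenez} & Pauli terms, no bath & none & error bounds for $H(t)$\\
Model fitting~\cite{Guilmin,Kobayashi,Andre} & parametric family & none & parameter estimates\\
Error cancellation~\cite{Temme,Sun,Donvil} & none & gates or a reservoir & all orders, $O(\epsilon^{-2})$ runs\\
This work & bounds $\Lambda$, $r$ & none & all orders, optimal cost~\eqref{eq:main}
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion and Future Work}\label{sec:conc}

The record of a continuous qubit measurement is enough to cancel that measurement's backaction in ensemble averages, at any nonzero efficiency and in an unknown environment with memory. The cancellation is performed by a recursive filter that contains no model of the device. Its sampling overhead is $\exp[O(\ell/\ln\ell)]$, and every estimator using the same data pays an overhead of this form. It yields a globally convergent calibration protocol with the optimal precision exponent.

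The constant in the exponent of Eq.~\eqref{eq:main} remains open. Other natural next steps are to include finite detector bandwidth, to treat probes that resolve leakage levels, and to test small values of $J$, $K$ and $D$ on experimental records.

\appendix

\section{Model-free real-time estimator}\label{app:est}

\subsection{Weighted averages}

Let $\E_0$ denote the expectation under which $Y$ is a standard Wiener process, and let
\begin{equation}\label{eq:lin}
d\tilde\rho=\cL_M\tilde\rho\,dt+a\,\cS\tilde\rho\,dY,\qquad\tilde\rho(0)=\rho(0).
\end{equation}
In this linear form of Eq.~\eqref{eq:sme}, $\rho=\tilde\rho/\tr\tilde\rho$, and the physical law of the record has density $\tr\tilde\rho(\tau)$ with respect to Wiener measure~\cite{Barchielli}. Hence $\E[w\rho(\tau)]=\E_0[w\tilde\rho(\tau)]$. Iterating Duhamel's formula gives the $L^2$-convergent series $\tilde\rho(\tau)=\sum_ma^m\int C_m\rho(0)\,dY(t_1)\cdots dY(t_m)$. All multiple integrals are over ordered times. By the It\^o isometry, any deterministic square-integrable $f$ satisfies
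\begin{equation}\label{eq:moment}
\E\Big[\rho(\tau)\int f\,dY(t_1)\cdots dY(t_m)\Big]=a^m\int f\,C_m\rho(0)\,dt_1\cdots dt_m .
\end{equation}

Draw $2k$ ordered times uniformly in window $j$. The $2k+1$ gaps that they define are uniform on a simplex. Write the gaps inside pairs as $hsu_1,\dots,hsu_k$ and the others as $h(1-s)v_0,\dots,h(1-s)v_k$. Then $s$, $u$ and $v$ are independent, $u$ and $v$ are uniform probability vectors, and $s$ has the beta law $d\beta_k\propto s^{k-1}(1-s)^kds$.

Let $G^{(j)}_k(s)$ be the average over $u,v$ of the correlator~\eqref{eq:C}, taken between the endpoints of window $j$. For $k=0$ it is the window propagator, and the variable $s$ is absent. Put
\begin{equation}
G_\bk(\bs)=G^{(J)}_{k_J}(s_J)\cdots G^{(1)}_{k_1}(s_1),\qquad c_\bk=\prod_j\frac{(-2Mh)^{k_j}}{k_j!},\qquad f_\bk(\bs)=\sum_{|\bn|\le D}\prod_jf_{k_j,n_j}(s_j),
\end{equation}
with $f_{0,n}=\delta_{n0}$, and let $\beta_\bk$ be the product law. The multinomial theorem gives $\sum_{|\bk|=m}|c_\bk|=(2M\tau)^m/m!$.

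By Eq.~\eqref{eq:key}, $\cL=\cL_M+2M-2M\cS^2$. At $s=0$, the $k$ pairs collapse to $k$ uniform ordered times. The Dyson series in $-2M\cS^2$, applied in each window, therefore reads
\begin{equation}\label{eq:dyson}
\Phi_0=e^{2M\tau}\sum_\bk c_\bk\,G_\bk(\mathbf 0).
\end{equation}
A product of iterated integrals over consecutive windows is a single iterated integral, so Eq.~\eqref{eq:moment} applies to each term of $w$. The ordered times in a window fill a volume $h^{2k}/(2k)!$, and $a^2=4\eta M$. Thus
\begin{equation}\label{eq:mean}
\E[w\rho(\tau)]=e^{2M\tau}\sum_{|\bk|\le K}c_\bk\int f_\bk\,G_\bk\,d\beta_\bk\ \rho(0).
\end{equation}

\subsection{Bias}

The polynomial $f_{k,n}$ is proportional to $P_n^{(k-1,k)}(1-2s)$. The Jacobi orthogonality relation~\cite{Szego} becomes
\begin{equation}\label{eq:orth}
\int f_{k,n}f_{k,n'}\,d\beta_k=\delta_{nn'}\binom{n+2k-1}{n}=\delta_{nn'}f_{k,n}(0).
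\end{equation}
The products $\prod_jf_{k_j,n_j}$ with $|\bn|\le D$ span the polynomials of total degree at most $D$. Checking on this basis shows that $\int f_\bk P\,d\beta_\bk=P(\mathbf 0)$ for every such polynomial $P$. Since $\sum_n\binom{n+2k-1}{n}y^n=(1-y)^{-2k}$, we also have, for $m=|\bk|$,
\begin{equation}\label{eq:norm}
\int f_\bk^2\,d\beta_\bk=\binom{D+2m}{2m}\le2^{D+2m}.
\end{equation}

We next continue $G_\bk$ to complex arguments. The domain in (ii) is convex. On it, $\cU(t',t)$ is analytic, and integration along a straight segment gives $\|\cU(t',t)\|\le e^{(\Lambda+2M)|t'-t|}$. For fixed $u,v$, each time has the form $t_i(s)=t_i(0)+s[t_i(1)-t_i(0)]$, with $t_i(0)$ and $t_i(1)$ in the window. For $|s|\le R$ it stays within $Rh\le r$ of $[0,\tau]$. The moduli of the gaps sum to $h(|s|+|1-s|)\le h(2R+1)$, whatever the value of $k$. As $\|\cS\|\le1$, the function $G_\bk$ is analytic for $\max_j|s_j|\le R$, and there
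\begin{equation}\label{eq:G}
\|G_\bk(\bs)\|\le A_0:=e^{(\Lambda+2M)(2R+1)\tau}.
\end{equation}

For $\bs\in[0,1]^J$, apply Cauchy's estimate to $\zeta\mapsto G_\bk(\zeta\bs)$. The homogeneous Taylor term of degree $n$ has norm at most $A_0R^{-n}$. Since $R\ge2$, the terms of degree above $D$ sum to at most $A_0R^{-D}$. The kernel $f_\bk$ maps the remaining Taylor polynomial to $G_\bk(\mathbf 0)$, so Eq.~\eqref{eq:norm} and the Cauchy--Schwarz inequality give
\begin{equation}
\Big\|\int f_\bk G_\bk\,d\beta_\bk-G_\bk(\mathbf 0)\Big\|\le2^{m}A_0(\sqrt2/R)^D.
\end{equation}
Comparing Eqs.~\eqref{eq:dyson} and~\eqref{eq:mean}, the bias is at most
\begin{equation}
e^{2M\tau}A_0\Big[(\sqrt2/R)^D\sum_{m\le K}\frac{(4M\tau)^m}{m!}+\sum_{m>K}\frac{(2M\tau)^m}{m!}\Big].
\end{equation}
Using $\sum_{m>K}x^m/m!\le e^xx^{K+1}/(K+1)!$ proves Eq.~\eqref{eq:bias}.

\subsection{Second moment}

Under $\E_0$, different windows are independent. Within a window, the It\^o isometry and Eq.~\eqref{eq:orth} show that the $w^{(j)}_{k,n}$ are orthogonal, with
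\begin{equation}
\E_0\big[(w^{(j)}_{k,n})^2\big]=(2\eta)^{-2k}\binom{2k}{k}\binom{n+2k-1}{n}.
\end{equation}
The generating function of these numbers, with factors $x^ky^n$, is $[1-x\eta^{-2}(1-y)^{-2}]^{-1/2}$. Raising it to the power $J$ and summing coefficients up to degrees $K$ and $D$ gives
\begin{equation}\label{eq:var0}
\E_0[w^2]=e^{4M\tau}\sum_{m=0}^K\eta^{-2m}\binom{m+J/2-1}{m}\binom{D+2m}{2m}.
\end{equation}

To pass to the physical law, write $\|\cdot\|_{L^p}$ for norms under $\E_0$. The density is $\tr\tilde\rho(\tau)=\exp(a\int z\,dY-\frac{a^2}2\int z^2dt)$, where $z=\tr(Z\rho)$ obeys $|z|\le1$ by (i). Its $p$th power is an exponential martingale times a factor at most $e^{p(p-1)a^2\tau/2}$. Hence $\|\tr\tilde\rho\|_{L^p}\le e^{(p-1)a^2\tau/2}$.

Gaussian hypercontractivity states that a sum of iterated integrals of order at most $2K$ satisfies $\|w\|_{L^p}\le(p-1)^K\|w\|_{L^2}$ for $p\ge2$~\cite{Janson}. H\"older's inequality then gives, for any $x>0$,
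\begin{equation}
\E[w^2]\le\|w\|_{L^{2+2x}}^2\,\|\tr\tilde\rho\|_{L^{1+1/x}}\le e^{4Kx+a^2\tau/(2x)}\,\E_0[w^2].
\end{equation}
Choosing $x=\sqrt{a^2\tau/(8K)}$ proves Eq.~\eqref{eq:var} and completes the proof of Theorem~\ref{th:weight}.

\subsection{Readout from the weak record}

After the basis rotation, the observable to be read is $Z$. Monitor for a further time $h_0=r/2$ and form
\begin{equation}
\hat O=\frac1{ah_0}\int_\tau^{\tau+h_0}g\Big(\frac{t-\tau}{h_0}\Big)dY(t),\qquad g(s)=\sum_{n=0}^{D'}(2n+1)P_n(1-2s),
\end{equation}
where $P_n$ are the Legendre polynomials. We have $\int_0^1gP\,ds=P(0)$ for $\deg P\le D'$, and $\int_0^1g^2ds=(D'+1)^2$.

Given the record up to $\tau$, the mean of $\hat O$ is $\int_0^1g\bar z\,ds$, where $\bar z(s)=\tr[Z\,\cU(\tau+sh_0,\tau)\rho(\tau)]$. This function is analytic for $|s|\le2$, with modulus at most $e^{(\Lambda+2M)r}$. By Taylor expansion, the conditional mean differs from $\tr[Z\rho(\tau)]$ by at most
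\begin{equation}
\epsilon_O=(D'+1)\,e^{(\Lambda+2M)r}\,2^{-D'}.
\end{equation}
Splitting $dY=az\,dt+dW$ bounds the conditional second moment by $v_O=(D'+1)^2[1+(a^2h_0)^{-1/2}]^2$. For projective readout, $\hat O=\pm1$, $\epsilon_O=0$ and $v_O=1$. In either case, the bias of $w\hat O$ is at most the right side of Eq.~\eqref{eq:bias} plus $\epsilon_O\sqrt{\E[w^2]}$, and its second moment is at most $v_O\E[w^2]$.

\subsection{Proof of Theorem~\ref{th:upper}}

Take $R=\ell/\ln^2\ell$ and $J=\lceil R\tau/r\rceil$. Then $\ln A=o(\ell)$ and $\ln R=(1+o(1))\ln\ell$. The right side of Eq.~\eqref{eq:bias} is therefore at most $\epsilon/3$ for some $K=D=(1+o(1))\ell/\ln\ell$.

In Eq.~\eqref{eq:var}, the first binomial coefficient is at most $\binom{K+J}{J}$, which is $e^{o(K)}$ because $J=o(K)$. The second is at most $\binom{3K}{K}\le(27/4)^K$. Hence $\E[w^2]\le(27/4\eta^2)^Ke^{o(K)}$. A degree $D'=O(\ell)$ makes the readout bias at most $\epsilon/3$, with $v_O=O(\ell^2)$.

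The median of means estimates the mean of a variable of variance at most $V$ within $\epsilon/3$, with probability $1-\delta$, from $O(V\epsilon^{-2}\ln(1/\delta))$ samples~\cite{Lugosi}. Applying it to the six terms of Eq.~\eqref{eq:F} proves Eq.~\eqref{eq:upper}.

\section{Pulse optimization}\label{app:cal}

The function $F(\theta)$ is analytic on the product of ellipses, with modulus at most $e^{\Lambda\tau}$. Its tensor Chebyshev coefficient of index $\nu$ is therefore at most $2^de^{\Lambda\tau}\varrho^{-|\nu|}$ in modulus. We use three standard facts on $[-1,1]$~\cite{Trefethen}:
\begin{itemize}
\item Interpolation at the $p+1$ grid points sends each $T_n$ with $n>p$ to some $T_{n'}$ with $n'\le p$.
\item The interpolation operator has supremum norm at most $1+\ln(p+1)$.
\item A polynomial $P$ of degree $n$ satisfies $\|P'\|_\infty\le n^2\|P\|_\infty$.
\end{itemize}
If all grid estimates have error at most $\epsilon'$, these facts give
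\begin{equation}
\sup_\theta\|\nabla(\hat F-F)\|\le C\,p^2\big\{\varrho^{-p}+[1+\ln(p+1)]^d\epsilon'\big\},
\end{equation}
where $C$ depends on $d$, $\varrho$ and $\Lambda\tau$. To make this at most $\gamma$, take $p=O(\ln(1/\gamma))$ and $\epsilon'=\gamma/\mathrm{polylog}(1/\gamma)$. By Theorem~\ref{th:upper} and a union bound over the grid, the cost is $\gamma^{-2-o(1)}\ln(1/\delta)$ runs.

Let $\theta^*\in\Theta^*$ be nearest to $\hat\theta$. Since $\hat F(\hat\theta)\ge\hat F(\theta^*)$,
\begin{equation}
F^*-F(\hat\theta)\le(\hat F-F)(\hat\theta)-(\hat F-F)(\theta^*)\le\gamma\|\hat\theta-\theta^*\|.
\end{equation}
The right side is always at most $2\sqrt d\,\gamma$. Under Eq.~\eqref{eq:growth}, the inequality forces $\|\hat\theta-\theta^*\|\le2\gamma/\mu$, so $F^*-F(\hat\theta)\le2\gamma^2/\mu$. The choices $\gamma=\epsilon/(2\sqrt d)$ and $\gamma=\sqrt{\mu\epsilon/2}$ give the two upper bounds.

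The converse is the usual two-point argument~\cite{Tsybakov}. Let $H=(\pi/2+\theta-\theta_0)\sigma_x/\tau$, with $\theta_0=\pm2\sqrt\epsilon$ and target $U=\sigma_x$. Then $F=1-\frac23\sin^2(\theta-\theta_0)$. For small $\epsilon$, this satisfies Eq.~\eqref{eq:growth} with a fixed $\mu$, and any $\epsilon$-optimal $\hat\theta$ has the sign of $\theta_0$.

Including the probe field makes each run unitary. The two final state vectors then differ in norm by at most $\tau\|H_+-H_-\|=4\sqrt\epsilon$. The outcome distributions of a run thus have Bhattacharyya coefficient at least $1-8\epsilon$, for every choice of settings. Conditioning on successive runs gives at least $(1-8\epsilon)^N$ for the whole experiment. Identifying the sign with probability $2/3$ requires this coefficient to be at most $\sqrt8/3$, so $N=\Omega(1/\epsilon)$.

\section{Lower bound on the cost of backaction}\label{app:low}

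We construct two models, labelled $\pm$, whose unmonitored fidelities differ by a product of $k$ small factors. In the monitored data, each factor is cancelled on average and appears only through a smaller fluctuation.

\subsection{The two models}

Fix integers $q$ and $k$, and put $n=qk+1$. The environment is a finite classical register. It holds a mode, a counter that saturates at $n+1$, a sign $b$ initially equal to $+1$, and the labels described below. It acts on the qubit at the ticks of a Poisson process of rate $M$.

With probability $1-\lambda\ge1/2$ the mode is passive, and every tick resets the qubit to $I/2$. Otherwise it is active. The first $n$ ticks then divide time into an initial segment, $k$ blocks of $q$ segments each, and a final segment. Independently in each block, one uniformly chosen segment is labelled $\mathsf P$ or $\mathsf R_-$ with equal probability, and the others are labelled $\mathsf R_+$. These random choices are part of $\rho_E$. The active mode follows four rules.
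\begin{itemize}
\item In a segment $\mathsf R_\pm$, the opening tick prepares $|+\rangle$. The closing tick measures $\sigma_x$ and multiplies $b$ by $\pm$ the outcome.
\item In a segment $\mathsf P$, the opening tick prepares $I/2$, and $b$ flips at rate $M$ until the segment closes.
\item The initial segment is of type $\mathsf R_+$, with the input state in place of $|+\rangle$.
\item Tick $n$ prepares $(I+b\sigma_x)/2$ in model $+$ and $(I-b\sigma_x)/2$ in model $-$. Later ticks reset the qubit to $I/2$.
\end{itemize}
The generators have the form $M(\mathcal T_\pm-1)+M(\mathcal B-1)$, where the channels $\mathcal T_\pm$ and $\mathcal B$ perform a tick and a conditional flip. They are time-independent Lindblad generators of norm at most $4M$, so both models are admissible.

\subsection{Their difference}

Between ticks, over a segment of length $h$ with record increment $\Delta Y$, Eq.~\eqref{eq:lin} multiplies the qubit coherences by $e^{-2Mh}$ and the populations by $e^{\pm a\Delta Y-a^2h/2}$. Define
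\begin{equation}
\chi=\cosh(a\Delta Y)\,e^{-a^2h/2}-1 .
\end{equation}
A segment $\mathsf R_\pm$ multiplies the $b$-weighted trace of $\tilde\rho$ by $\pm e^{-2Mh}$, and a segment $\mathsf P$ multiplies it by $e^{-2Mh}(1+\chi)$. With the probe removed and $\cL$ unchanged, these factors are $\pm1$ and $e^{-2Mh}$.

Only histories with exactly $n$ ticks contribute to the difference between the reduced qubit states. With fewer ticks the models coincide. With more, the difference is off-diagonal and is erased by tick $n+1$. Exactly $n$ ticks occur with probability $p_n=e^{-M\tau}(M\tau)^n/n!$, and the $n+1$ segment lengths are then uniform on a simplex.

Let $\langle\cdot\rangle$ denote the average over these lengths, let the index $ji$ refer to segment $i$ of block $j$, and let $x=\tr(\sigma_x\rho_{\rm in})$. Averaging over the labels, the unnormalized monitored qubit states differ by $x\,\xi(Y)\sigma_x$, and the unmonitored states by $x\,\xi_0\sigma_x$, where
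\begin{equation}
\xi=\lambda p_ne^{-2M\tau}\Big\langle\prod_{j=1}^k\frac1{2q}\sum_{i=1}^q\chi_{ji}\Big\rangle,\qquad
\xi_0=\lambda p_n\Big\langle\prod_{j=1}^k\frac1{2q}\sum_{i=1}^q\big(e^{-2Mh_{ji}}-1\big)\Big\rangle .
\end{equation}
Equation~\eqref{eq:F} gives $F_+-F_-=\xi_0/3$.

Expand the product in $\xi_0$. All its terms have the same sign, and each involves distinct segments, whose total length is at most $\tau$. The inequality $1-e^{-y}\ge ye^{-y}$ therefore gives
\begin{equation}\label{eq:xi0}
|\xi_0|\ge\lambda p_ne^{-2M\tau}\Big(\frac Mq\Big)^k\Big\langle\prod_j\sum_ih_{ji}\Big\rangle=\lambda e^{-3M\tau}\frac{(M\tau)^{n+k}}{(n+k)!}.
\end{equation}
For the equality, write the lengths as $\tau e_i/\sum_le_l$, with independent unit exponentials $e_i$. These ratios are independent of $\sum_le_l$. Hence every function $\psi$ homogeneous of degree $k$ satisfies
\begin{equation}\label{eq:hom}
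\langle\psi(h)\rangle=\frac{\tau^kn!}{(n+k)!}\,\E[\psi(e)].
\end{equation}

Given the lengths, the $\chi_{ji}$ are independent and have mean zero under $\E_0$. Writing $\Delta Y=\sqrt h\,g$ with $g$ standard normal, we have $|\chi|\le\frac12a^2h[1+g^2\cosh(a\sqrt\tau g)]$. Thus $\|\chi\|_{L^4}\le C_0h$, with $C_0$ depending only on $a$ and $\tau$. Expanding the fourth power gives $\|\sum_i\chi_{ji}\|_{L^4}\le3^{1/4}C_0(\sum_ih_{ji}^2)^{1/2}$. By Minkowski's inequality and the independence of the blocks,
\begin{equation}\label{eq:xi}
\|\xi\|_{L^4}\le\lambda p_ne^{-2M\tau}\Big(\frac{3^{1/4}C_0}{2q}\Big)^k\Big\langle\prod_j\Big(\sum_ih_{ji}^2\Big)^{1/2}\Big\rangle .
\end{equation}
Within a block, $\E(\sum_ie_i^2)^{1/2}\le\sqrt{2q}$, whereas $\E\sum_ie_i=q$. Equations~\eqref{eq:xi0}--\eqref{eq:xi} then imply
\begin{equation}\label{eq:ratio}
\frac{\|\xi\|_{L^4}}{|\xi_0|}\le\Big(\frac{3^{1/4}C_0}{2M}\sqrt{\frac2q}\Big)^k\le2^{-k},
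\end{equation}
once $q$ is fixed to be a sufficiently large constant.

Now take $k=\lfloor\ell/((q+2)\ln\ell)\rfloor$. Since $n+k=(q+1)k+1$, Eq.~\eqref{eq:xi0} gives $|\xi_0|/\lambda\ge\epsilon^{(q+1)/(q+2)+o(1)}$. For small $\epsilon$ we can therefore choose $\lambda\le1/2$ so that $|\xi_0|=9\epsilon$. The fidelities then differ by $3\epsilon$, and an $\epsilon$-accurate estimate identifies the model.

\subsection{Information in one run}

Let $Y^*=\max_{t\le\tau}|Y(t)|$. Keeping only passive histories with exactly one tick shows that, for any input, both unnormalized qubit states are at least $\varphi I$, where
\begin{equation}
\varphi=\tfrac14M\tau e^{-M\tau}\exp(-3aY^*-a^2\tau/2).
\end{equation}
Because $Y^*$ has Gaussian tails, $C_1=\|1/\varphi\|_{L^2}$ is finite, and it does not depend on $\epsilon$.

Let $\{\Pi_o\}$ be any final qubit measurement, possibly depending on $Y$. The joint densities of $(Y,o)$ in the two models are at least $\varphi\tr\Pi_o$, and they differ by at most $|\xi|\tr\Pi_o$. Relative entropy is bounded by the chi-square divergence, and $\sum_o\tr\Pi_o=2$. By Eq.~\eqref{eq:ratio}, one run thus contributes relative entropy at most
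\begin{equation}
2\,\E_0[\xi^2/\varphi]\le2C_1\|\xi\|_{L^4}^2\le162\,C_1\,4^{-k}\epsilon^2 .
\end{equation}
By the chain rule, $N$ adaptive runs contribute at most $N$ times this amount. Identifying the model with probability $2/3$ requires total variation distance at least $1/3$. By Pinsker's inequality~\cite{Tsybakov}, the relative entropy must then be at least $2/9$. Therefore $N\ge4^k/(729\,C_1\epsilon^2)$, which proves Theorem~\ref{th:lower}.

\section{Bosonic baths and several qubits}\label{app:ext}

For the bosonic bath, Eqs.~\eqref{eq:moment}, \eqref{eq:dyson}, \eqref{eq:mean} and~\eqref{eq:var} remain valid, because $\cS$ is bounded and the real-time propagators are channels. Only Eq.~\eqref{eq:G} must be replaced, and it is needed only for $\tr_E[G_\bk(\bs)(\rho\otimes\rho_E)]$.

Work in the interaction picture of the bath, and expand in $\cL_M$ and in the coupling. Place the vertices on the polygon through the times $t_i(s_j)$ and the window endpoints. This polygon has length at most $T=(2R+1)\tau$. Each vertex is within $r$ of its position at $\bs=\mathbf 0$, so every ordered difference of vertex times is within $2r$ of $[0,\tau]$.

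Apply Wick's theorem, as in Ref.~\cite{Mascherpa}. A contraction of two commutators has four terms, each bounded by $c_B$. There are $(2m)!/(2^mm!)$ pairings of $2m$ bath vertices, and their ordered volume is at most $T^{2m}/(2m)!$. The series thus converges uniformly and defines an analytic function bounded by $A_0e^{2c_BT^2}$. With $R=\ell^{1/3}$ and $J=\lceil R\tau/r\rceil$, this bound is $e^{o(\ell)}$. Then $K,D=O(\ell/\ln\ell)$ suffice, and Eq.~\eqref{eq:var} gives $\E[w^2]=\exp[O(\ell/\ln\ell)]$.

For $Q$ probes with independent detector noises, the backaction is $2M\sum_{i=1}^Q(\cS_i^2-1)$. In Eq.~\eqref{eq:wkn}, replace the product of increments by
\begin{equation}
\sum_{i_1,\dots,i_k}\ \prod_{l=1}^kdY_{i_l}(t_{2l-1})\,dY_{i_l}(t_{2l}),
\end{equation}
and use the prefactor $e^{2QM\tau}$ in Eq.~\eqref{eq:w}. Equations~\eqref{eq:dyson} and~\eqref{eq:mean} acquire the same sum over $Q^{|\bk|}$ label strings, so Eq.~\eqref{eq:bias} holds with $M\to QM$. Different strings are orthogonal under $\E_0$, so Eq.~\eqref{eq:var} holds with $M\to QM$ and $\eta^{-2m}\to(Q/\eta^2)^m$. For readout from the records, a Pauli observable is first rotated onto $Z$ of one qubit. The proof of Theorem~\ref{th:upper} is otherwise unchanged.

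\end{document}
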